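\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Deformation rigidity via the Casimir operator]{Deformation rigidity of simple affine VOAs\\ via the Casimir operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the simple affine vertex algebra $L_k(\g)$ has no nontrivial first-order deformation whenever it is a proper quotient of $V^k(\g)$. This contains the theorems of Linshaw and Qi for positive integer levels and for $L_{-4/3}(\mathfrak{sl}_2)$, and it proves their conjecture for all remaining levels. A deformation can change only the level, and a change of level would give the Casimir operator of $\g$ a nontrivial Jordan block on a finite-dimensional module.
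\end{abstract}

\maketitle

\section{Introduction}

Rational conformal field theories are expected to be isolated among all conformal field theories; see Huang's list of problems \cite{H-open}. An algebraic form of this expectation is that a strongly rational vertex operator algebra (VOA) cannot be deformed if its grading and vacuum are kept fixed. To first order, such deformations of a vertex algebra $V$ are classified by Huang's cohomology $H^2_{1/2}(V,V)$ \cite{H-Coh}.

Kovalchuk and Qi \cite{KQ} computed this cohomology for several freely generated vertex algebras, among them the universal affine VOA $V^k(\g)$, which can be deformed by varying its level. Building on their cocycle formulas, Linshaw and Qi \cite{LQ} proved first-order rigidity of the simple quotient $L_k(\g)$ for $k\in\Z_+$. A separate calculation with an explicit singular vector gave them the case of $L_{-4/3}(\mathfrak{sl}_2)$, and they conjectured rigidity whenever $L_k(\g)\neq V^k(\g)$. Later, Butson and Nair \cite{BN} proved rigidity of the boundary Virasoro minimal models. Popov and Rastelli \cite{PR} announced Lean proofs for all Virasoro minimal models and for $L_k(\mathfrak{sl}_2)$ at every admissible level. (We have consulted their announcement, but not the proofs in its companion book.)

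Here we prove, by one argument for every simple Lie algebra $\g$ and every $k\in\C$, that
$$L_k(\g)\neq V^k(\g)\quad\Longrightarrow\quad H^2_{1/2}(L_k(\g),L_k(\g))=0.$$
The idea is to treat a deformation as a module for the affine Lie algebra. By Levi's theorem it is such a module, of some level $k+ct$ with $t^2=0$. On its relations of lowest weight $n$, the Casimir operator of $\g$ acts as $2n(k+h^\vee+ct)$. That operator is diagonalizable, so $c=0$, and then the deformation is trivial. No cocycle is computed, and nothing needs to be known about the maximal ideal of $V^k(\g)$ except that it is nonzero. Besides the basic properties of vertex algebras and vacuum modules, we use only the theorems of Levi and Weyl and the Sugawara commutation relation.

The plan of reducing to one constant $c$ and testing it on a relation is that of \cite{LQ}. Our Theorem \ref{thm-trivial} corresponds to Theorem 3.1 there and uses simplicity in the same way. The Lie algebra structure on a weight-one space is standard; see, for example, \cite{Lian}. Constraining singular vectors by a Casimir operator is a classical device \cite{KK}. The closest precedent for Section \ref{sec-level} is the work of Gorelik and Kac \cite{GK}, who study self-extensions of simple highest weight modules through deformed Verma modules and Jantzen-type filtrations. At admissible levels, $c=0$ could also be deduced from Lemma \ref{lem-lift} and their Theorem 0.1. Our proof relies on none of the results of \cite{GK,KQ,LQ,Lian}.

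Section \ref{sec-prelim} fixes the definitions. Section \ref{sec-trivial} introduces $c$ and shows that a deformation with $c=0$ is trivial. Section \ref{sec-level} shows that $c=0$.

\section{Preliminaries}\label{sec-prelim}

\subsection{First-order deformations}
Put $R=\C[t]/(t^2)$. Let $(V,Y,\one)$ be a grading-restricted vertex algebra, with homogeneous subspaces $V_{(n)}$. As in \cite{H-Coh,LQ}, a \emph{first-order deformation} of $V$ is a linear map $Y_1:V\otimes V\to V((x))$ such that
$$V^t=R\otimes_\C V=V\oplus tV,\qquad Y^t=Y+tY_1$$
is a vertex algebra over $R$ with vacuum $\one$ and grading $V^t_{(n)}=R\otimes V_{(n)}$. We also regard $V^t$ as a vertex algebra over $\C$. Reduction modulo $t$ is then a homomorphism $\pi:V^t\to V$.

\subsection{Trivial deformations}\label{sec-equiv}
The deformation is \emph{trivial} if there is a grading-preserving linear map $\phi:V\to V$ with $\phi(\one)=0$ and
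\begin{equation}\label{coboundary}
Y_1(u,x)v=Y(\phi(u),x)v-\phi(Y(u,x)v)+Y(u,x)\phi(v)\qquad(u,v\in V).
\end{equation}
Put $s(v)=v-t\phi(v)$. Then \eqref{coboundary} is the coefficient of $t$ in the equation $s(Y(u,x)v)=Y^t(s(u),x)s(v)$. So the deformation is trivial exactly when there is a grading-preserving vertex algebra homomorphism $s:V\to V^t$ with $\pi\circ s=1_V$.

\subsection{Affine VOAs}
We refer to \cite{Kac,LL} for this subsection. Let $\g$ be a finite-dimensional simple complex Lie algebra with dual Coxeter number $h^\vee$. Normalize its invariant form $\langle\cdot,\cdot\rangle$ so that long roots have squared length $2$. The affine Lie algebra $\hg=\g[z,z^{-1}]\oplus\C K$ has $K$ central and
\begin{equation}\label{affine}
[a(m),b(n)]=[a,b](m+n)+m\delta_{m+n,0}\langle a,b\rangle K,
\end{equation}
where $a(m)=az^m$. For $k\in\C$, the vertex algebra $V^k(\g)$ is the $\hg$-module induced from the line $\C\one$, on which $\g[z]$ acts by $0$ and $K$ by $k$. It is graded so that $\one$ has weight $0$ and $a(m)$ lowers weights by $m$. Let $J$ be its maximal proper graded submodule, and let
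$$q:V^k(\g)\to L_k(\g)=V^k(\g)/J$$
be the quotient map. From now on $V=L_k(\g)$, and $V^t$ is a first-order deformation of $V$.

If $k=0$, then $V=\C\one$ and the vacuum axiom forces $Y_1=0$. We therefore assume $k\neq0$. Since $a(1)b(-1)\one=k\langle a,b\rangle\one$, we have $J_{(0)}=J_{(1)}=0$. Thus $V_{(0)}=\C\one$, and $a\mapsto a(-1)\one$ identifies $\g$ with $V_{(1)}$.

Finally, let $\{a_i\}$ and $\{a^i\}$ be dual bases of $\g$, and set
$$\Omega=\sum_i a_i(0)a^i(0),\qquad S=\Omega+2\sum_{m>0}\sum_i a_i(-m)a^i(m).$$
Thus $\Omega$ is the Casimir operator of $\g$. On any $\hg$-module in which each vector is killed by $\g z^m$ for all large $m$, the Sugawara relation
\begin{equation}\label{sugawara}
[S,a(m)]=-2m(K+h^\vee)\,a(m)
\end{equation}
holds \cite[Lemma 12.8]{Kac}. Here $K$ need not act as a scalar, and $K+h^\vee$ need not be invertible.

\section{Triviality of a deformation with unchanged level}\label{sec-trivial}

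\begin{lemma}\label{lem-lift}
There are a linear map $\sigma:\g\to V^t_{(1)}$ with $\pi\circ\sigma=1_\g$ and a constant $c\in\C$ such that
$$\sum_{m\in\Z}a(m)x^{-m-1}=Y^t(\sigma(a),x),\qquad K=k+ct$$
define an $R$-linear action of $\hg$ on $V^t$.
\end{lemma}

\begin{proof}
Write $u_m$ for the modes of $Y^t(u,x)$, and let $u,v\in V^t_{(1)}$. By the grading, $u_mv=0$ for $m\geq2$ and $u_1v=B(u,v)\one$ with $B(u,v)\in R$. The commutator formula in $V^t$ therefore reads
\begin{equation}\label{commutator}
[u_m,v_n]=(u_0v)_{m+n}+m\delta_{m+n,0}B(u,v).
\end{equation}
The translation operator kills $R\one$, so skew-symmetry gives $u_0v=-v_0u$. By \eqref{commutator} with $m=n=0$, the bracket $u_0v$ makes $V^t_{(1)}$ a finite-dimensional complex Lie algebra. The form $B$ is invariant, by \eqref{commutator} with $m=0$, $n=1$ and the fact that $u_0$ kills $R\one$.

Now $\pi:V^t_{(1)}\to\g$ is a surjection onto a simple Lie algebra. By Levi's theorem it has a section $\sigma$ that is a Lie algebra homomorphism. The $R$-valued form $B(\sigma(a),\sigma(b))$ on $\g$ is invariant and reduces to $k\langle a,b\rangle$ modulo $t$. Every complex invariant form on $\g$ is a multiple of $\langle\cdot,\cdot\rangle$, so
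$$B(\sigma(a),\sigma(b))=(k+ct)\langle a,b\rangle$$
for some $c\in\C$. With $u=\sigma(a)$ and $v=\sigma(b)$, relation \eqref{commutator} becomes \eqref{affine}.
\end{proof}

Fix such $\sigma$ and $c$. For this action $\g[z]\one=0$, the map $\pi$ is a homomorphism of $\hg$-modules, and $v\mapsto tv$ is an isomorphism of $\hg$-modules from $V$ onto $tV=\ker\pi$.

\begin{thm}\label{thm-trivial}
If $c=0$, the deformation is trivial.
\end{thm}

\begin{proof}
Now $V^t$ has level $k$, so there is a graded $\hg$-module map $F:V^k(\g)\to V^t$ with $F(\one)=\one$, and $\pi\circ F=q$. The vectors $u$ satisfying $F\circ Y(u,x)=Y^t(F(u),x)\circ F$ form a vertex subalgebra, by the iterate formula. This subalgebra contains the generators $a(-1)\one$, so $F$ is a vertex algebra homomorphism.

The image $F(J)$ is a graded submodule of $\ker\pi\cong V$, and it is proper because $J_{(0)}=0$. Hence $F(J)=0$ by the simplicity of $V$. Thus $F$ descends to a homomorphism $s:V\to V^t$ with $\pi\circ s=1_V$, as required in Section \ref{sec-equiv}.
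\end{proof}

\section{The case $L_k(\g)\neq V^k(\g)$}\label{sec-level}

In this section we assume $J\neq0$ and show that $c=0$.

\subsection{The vacuum module of level $k+ct$}
Let $M$ be the $\hg$-module induced from $R\one$, on which $\g[z]$ acts by $0$ and $K$ by $k+ct$. By the Poincar\'e--Birkhoff--Witt theorem, each $M_{(n)}$ is a free $R$-module of finite rank, and $M/tM=V^k(\g)$. The operator $S$ is $R$-linear and kills $\one$. Commuting it through a monomial in the $a(-m)$ by \eqref{sugawara}, we get
\begin{equation}\label{S-on-M}
S=2n(k+h^\vee+ct)\quad\text{on }M_{(n)}.
\end{equation}

\subsection{The relations of the deformation}
Lemma \ref{lem-lift} gives a graded $R$-linear $\hg$-module map
$$\psi:M\to V^t,\qquad \psi(\one)=\one,$$
whose reduction modulo $t$ is $q$. Since $q$ is onto and $t^2=0$, the map $\psi$ is onto. Let $N=\ker\psi$. If $\psi$ were an isomorphism, then $q$ would be one too; hence $N\neq0$.

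Let $n$ be the least weight with $N_{(n)}\neq0$. We have $n>0$, because $\psi$ is bijective in weight $0$. The sequence of $R$-modules
$$0\to N_{(n)}\to M_{(n)}\to V^t_{(n)}\to0$$
splits, since $V^t_{(n)}$ is free. So $N_{(n)}$ is a nonzero direct summand of a free module over the local ring $R$, and is itself free. In particular,
\begin{equation}\label{t-nonzero}
tN_{(n)}\neq0.
\end{equation}

\subsection{Proof of $c=0$}
For $m>0$ we have $a(m)N_{(n)}\subset N_{(n-m)}=0$. Therefore $S=\Omega$ on $N_{(n)}$, and \eqref{S-on-M} gives
$$\Omega-2n(k+h^\vee)=2nct\quad\text{on }N_{(n)}.$$
But $N_{(n)}$ is a finite-dimensional complex $\g$-module. By Weyl's theorem it is a direct sum of irreducible modules, on each of which $\Omega$ is a scalar. The left side is thus diagonalizable, while the right side is nilpotent. Both must vanish, and \eqref{t-nonzero} yields $c=0$.

Together with Theorem \ref{thm-trivial}, this proves the main result.

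\begin{thm}\label{thm-main}
Let $\g$ be a finite-dimensional simple complex Lie algebra, and let $k\in\C$ satisfy $L_k(\g)\neq V^k(\g)$. Then every first-order deformation of $L_k(\g)$ is trivial.
\end{thm}

\begin{cor}[Linshaw--Qi \cite{LQ}]
Every first-order deformation of $L_k(\g)$ with $k\in\Z_+$, and of $L_{-4/3}(\mathfrak{sl}_2)$, is trivial.
\end{cor}

\begin{proof}
In both cases $J\neq0$. For $k\in\Z_+$ it contains $e(-1)^{k+1}\one$, where $e$ is a highest root vector \cite[Section 6.6]{LL}. For $\mathfrak{sl}_2$ at level $-4/3$ it contains a singular vector of weight $3$ \cite{Adamovic}.
\end{proof}

\begin{rema}
For $k\in\Z_+$, Lemma \ref{lem-lift} also reduces the calculation in \cite[Section 4]{LQ} to a few lines, without using \eqref{sugawara}. Let $e,h,f$ be the $\mathfrak{sl}_2$-triple of the highest root. The $(2k+2)$-eigenspace of $h(0)$ in $V^k(\g)_{(k+1)}$ is spanned by $e(-1)^{k+1}\one\in J$. So $2k+2$ is not an eigenvalue of $h(0)$ on $V_{(k+1)}$, nor on its self-extension $V^t_{(k+1)}$. Hence $e(-1)^{k+1}\one=0$ in $V^t$ as well. The $\mathfrak{sl}_2$ identity $f(1)e(-1)^j\one=j(K-j+1)e(-1)^{j-1}\one$ now gives
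$$0=f(1)e(-1)^{k+1}\one=(k+1)\,ct\,e(-1)^k\one.$$
Applying $f(1)^k$ gives $(k+1)(k!)^2\,ct\,\one=0$, so $c=0$.
\end{rema}

\begin{rema}
Under the hypothesis of Theorem \ref{thm-main}, every formal deformation $Y+\sum_{r\geq1}t^rY_r$ of $L_k(\g)$ that preserves the grading and the vacuum is trivial too, by the usual induction. The first nonzero coefficient $Y_r$ is a first-order deformation, so it has the form \eqref{coboundary} and is removed by the change of variables $1-t^r\phi$. The product of these changes converges $t$-adically.
\end{rema}

\end{document}
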